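# Torsion and closed orbits of closed 1-forms: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schütz, extending work of Pajitnov and of Hutchings and Lee, proved that the closed orbits of a gradient of a closed Morse 1-form are counted by the logarithm of a torsion over the Novikov ring of the fundamental group. We give a direct proof, with no cellularity condition on the gradient. The torsion is read off from one matrix whose nonzero entries follow the flow. Its traces localize on closed orbits because no broken orbit returns to a zero.

## 1. The theorem

Let $M$ be a closed connected smooth manifold, let $G=\pi_1M$, and let $\omega$ be a closed Morse 1-form. On the universal cover $\tilde M$ write $\omega=df$, so that $f(gx)=f(x)+\xi(g)$ for a homomorphism $\xi:G\to\mathbb R$. The Novikov ring $\Lambda$ consists of the formal sums $\sum n_gg$, with $n_g\in\mathbb Z$, that have finitely many terms above each level of $\xi$. Torsions lie in $K_1(\Lambda)/\pm G$. The subgroup $\overline W$ consists of the classes of the units $1-\lambda$ with $\xi<0$ on the support of $\lambda$.

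**The flow.** Let $v$ be the gradient of $\omega$ for some Riemannian metric. Trajectories are always those of $-v$, and zeros are usually taken in $\tilde M$. A zero $p$ of index $k$ has a descending manifold $D(p)$ of dimension $k$ and an ascending manifold $A(p)$ of codimension $k$. Orient the $D(p)$ equivariantly; this coorients the $A(p)$. We assume that all $D(p)$ and $A(q)$ meet transversely and that all closed orbits are nondegenerate.

For a conjugacy class $\gamma$ of $G$, put
$$\eta(-v)(\gamma)=\sum_o\frac{\varepsilon(o)}{\mu(o)}.$$
The sum is over the closed orbits $o$ of class $\gamma$, including multiply covered ones. Here $\mu(o)$ is the multiplicity, and $\varepsilon(o)=\operatorname{sign}\det(I-dP_o)$ for a Poincaré map $P_o$. The sum is empty unless $\xi(\gamma)<0$.

**The chain map.** The Novikov complex $C_*(\omega,v)$ consists of the formal integer combinations of zeros with finitely many terms above each level of $f$. It is a free left $\Lambda$-module, based by one zero from each $G$-orbit. The coefficient of $q$ in $\partial p$ is the signed number of trajectories from $p$ to $q$. Equivalently, it is the intersection number of $A(q)$ with a small sphere about $p$ in $D(p)$.

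For a smooth triangulation $\Delta$, moved into general position, define
$$\varphi(v):\Lambda\otimes_{\mathbb ZG}C^\Delta_*(\tilde M)\to C_*(\omega,v),\qquad \sigma\mapsto\sum_{\operatorname{ind}p=\dim\sigma}[\sigma:p]\,p,\tag{1}$$
where $[\sigma:p]$ is the intersection number of $\sigma$ with $A(p)$.

**The logarithm.** For a square matrix $U$, let $\operatorname{tr}_\gamma U$ be the sum of the coefficients in $\operatorname{tr}U$ of the elements of $\gamma$. Then $\operatorname{tr}_\gamma(UV)=\operatorname{tr}_\gamma(VU)$. The rule $\delta g=\xi(g)g$ defines a derivation of the Novikov ring with real coefficients. For invertible $U$, put
$$\mathfrak L[U](\gamma)=\frac{\operatorname{tr}_\gamma(\delta U\cdot U^{-1})}{\xi(\gamma)}\quad\text{if }\xi(\gamma)<0,$$
and $\mathfrak L[U](\gamma)=0$ otherwise. This is additive by the Leibniz rule and vanishes on $\pm G$, so it is a homomorphism on $K_1(\Lambda)/\pm G$. It is the homomorphism of [S1, §3.2], with the Dennis trace written out.

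**Theorem.** *The map $\varphi(v)$ is a chain homotopy equivalence, natural up to chain homotopy under change of triangulation. Its torsion lies in $\overline W$, and*
$$\mathfrak L(\tau(\varphi(v)))=\eta(-v).$$

### Previous results

Pajitnov proved the formula for circle-valued functions and gradients satisfying a cellularity condition, first in commutative form [P1] and then over $\Lambda$ [P2]. Schütz [S1, Theorem 1.1] extended it to all closed Morse forms, again under a cellularity condition. His proof uses Pajitnov's orbit count and the algebra of Farber and Ranicki [FR].

In [S2], Schütz removed the cellularity condition and obtained a refinement in Hochschild homology, which we do not treat. That proof starts from the cellular case and adds the density of cellular gradients and the continuity of both sides in $v$. See also [P3, S3].

For Reidemeister torsion of acyclic complexes, Hutchings and Lee [HL] gave a direct proof in the commutative circle-valued case, and Kitayama [K] extended it to skew fields. Hutchings [H] treated closed forms in the commutative case by bifurcation analysis.

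### What is new

The statement is known by [S2] and contains [S1, Theorem 1.1]. The proof is new.

As in [HL], we cut $M$ along a hypersurface and use finer and finer cell complexes adapted to the flow. Earlier proofs by cutting cancel the cells that come from the hypersurface, and must then identify the remaining complex with the Novikov complex. This is done exactly for cellular gradients, and to high order in [HL]. For the theorem above one must also identify the resulting equivalence with (1).

We avoid both identifications by pairing off *all* generators of the mapping cone of (1). This expresses the torsion through a matrix $I-B$ indexed by simplices and zeros. The entries involving zeros need not be computed, since they do not contribute to the relevant traces of powers of $B$.

Thus the proof needs no cellular gradients, no perturbation of $v$, no second Novikov ring and no previously known case of the orbit formula. That $\varphi(v)$ is an equivalence, with torsion in $\overline W$, comes out of the same matrix.

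## 2. Standard tools

Write $x\succeq y$ if a possibly broken, possibly constant trajectory in $\tilde M$ runs from $x$ to $y$. Its endpoints may be zeros. Write $x\succ y$ if moreover $x\ne y$; then $f(x)>f(y)$. For zeros, transversality gives
$$p\succ q\ \Longrightarrow\ \operatorname{ind}p>\operatorname{ind}q.\tag{2}$$

Besides elementary algebraic topology, we use four textbook facts.

**(A) Compactness** [Sch]. *If $x_i\succeq y_i$, $x_i\to x$ and $f(y_i)$ is bounded below, then a subsequence of $y_i$ converges to some $y$ with $x\succeq y$.*

The usual theorem for Morse functions applies because these trajectories stay in a compact set. Indeed, $\omega(v)\ge\mathrm{const}\cdot|v|$ outside small disjoint balls about the zeros, so a bound on the drop of $f$ bounds the diameter of a trajectory.

**(B) Handles** [M1, §3], [M2, §9]. *A compact cobordism with a Morse function having at most one critical level is a collar on its bottom with handles attached, whose cores are the descending discs. Hence the inclusion of the union of the bottom and these discs is a simple homotopy equivalence.*

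No normal form for the gradient is needed. One can choose Morse coordinates in which the disc is the negative coordinate plane, and interpolating with the standard field in these coordinates does not change the disc.

**(C) Torsion** [C], [L, Theorem 2.1], [M2]. *Torsion is homotopy invariant and additive under composition. Smooth triangulations determine one simple homotopy type. The inclusion of the target in a cellular mapping cylinder is simple. A map of cellular pushouts that is a simple equivalence on the three pieces is a simple equivalence.*

**(D) The fixed point index** [D, VII.5–6]. *The index is additive and homotopy invariant. It is unchanged on restricting to a Euclidean neighbourhood retract containing the image of the map. For a self-map of a finite polyhedron it is the Lefschetz number. At a nondegenerate fixed point of a smooth map $\rho$ it is $\operatorname{sign}\det(I-d\rho)$.*

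## 3. Three elementary lemmas

Call a square matrix $B$ over $\Lambda$ *descending* if there are real numbers $\beta_i$ and $c>0$ such that $\xi(g)+\beta_j\le\beta_i-c$ for all $g$ in the support of $B_{ij}$.

**Lemma 1.** *If $B$ is descending, then $I-B$ is invertible, $[I-B]\in\overline W$, and for $\xi(\gamma)<0$*
$$\mathfrak L[I-B](\gamma)=-\sum_{l\ge1}\frac{\operatorname{tr}_\gamma B^l}{l}.$$

*Proof.* The matrix $B^l$ is descending with constant $lc$, so $\sum_{l\geq 0} B^l$ converges to an inverse of $I-B$.

For the second claim, use Gaussian elimination as in [P2]. The pivot $1-B_{11}$ has its class in $\overline W$. Eliminating it leaves $I-B'$, where $B'_{ij}=B_{ij}+B_{i1}(1-B_{11})^{-1}B_{1j}$ is again descending. Now induct.

Finally,
$$\xi(\gamma)\operatorname{tr}_\gamma B^l=\operatorname{tr}_\gamma\delta(B^l)=l\operatorname{tr}_\gamma(\delta B\cdot B^{l-1}).$$
Divide by $l\,\xi(\gamma)$ and sum over $l$. ∎

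Let $X$ be a finite CW complex. Call $u:X\to M$ *admissible* if, for each $k$, the set $u(X^k)$ misses the ascending manifolds of index greater than $k$. Let $\tilde X$ be the pullback of $\tilde M$, and put $C_*(X)=\Lambda\otimes_{\mathbb ZG}C_*(\tilde X)$. We denote lifted maps by the same letters.

**Lemma 2.**

(a) *For admissible $u$, formula (1) applied to cells defines a chain map $\varphi_u:C_*(X)\to C_*(\omega,v)$. It is natural for cellular maps into $X$.*

(b) *A map that is admissible on a subcomplex can be uniformly approximated, relative to that subcomplex, by admissible maps.*

(c) *Homotopic admissible maps give chain homotopic maps $\varphi_u$, the covers being identified by the homotopy.*

*Proof.* (a) Fix $t\in\mathbb R$ and put
$$U_k=\tilde M\setminus\bigcup\{A(p):\operatorname{ind}p>k,\ f(p)\ge t\}.$$
By (A), the $A(p)$ with $f(p)\ge t$ form a locally finite family. By (A) and (2), a point of $\overline{A(p)}\setminus A(p)$ lies in some $A(q)$ with $f(q)>f(p)$ and $\operatorname{ind}q>\operatorname{ind}p$. Hence $U_k$ is open, and $U_k\setminus U_{k-1}$ is a closed submanifold of $U_k$. Its components are the $A(p)$ of index $k$ with $f(p)\ge t$.

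By the Thom isomorphism, intersection numbers identify $H_k(U_k,U_{k-1})$ with the free abelian group on these $p$. The generator $p$ is represented by a small disc in $D(p)$. So the boundary map of the triple $(U_k,U_{k-1},U_{k-2})$ is the Novikov differential, with terms below level $t$ discarded.

Since $u(\tilde X^k)\subset U_k$, the map $u$ induces a natural chain map
$$H_k(\tilde X^k,\tilde X^{k-1})\to H_k(U_k,U_{k-1}).$$
This is (1) with terms below level $t$ discarded. As $t$ is arbitrary, (1) is a well-defined chain map. It is $G$-equivariant, and we extend it $\Lambda$-linearly.

(b) Each ascending manifold is a countable union of compact discs. The maps for which $X^k$ misses one given disc of codimension greater than $k$ form an open set, which is dense by general position. Apply Baire's theorem in the space of maps with the prescribed restriction.

(c) Use (b) to make the homotopy admissible on $X\times[0,1]$, and apply (a). ∎

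For an arbitrary smooth triangulation $\Delta$, the map $\varphi(v)$ thus means $\varphi_j$, where $j:(M,\Delta)\to M$ is admissible and close to the identity. If $\Delta$ is already in general position, we take $j=\mathrm{id}$.

Let $u:X\to M$ be admissible, and let $u':X\to(M,\Delta)$ be a cellular approximation. Lemma 2 gives
$$\varphi_u\simeq\varphi_{ju'}=\varphi(v)\circ u'_\#.$$
This proves the naturality in the theorem. With (C), it also shows that **we may replace $\varphi(v)$ by $\varphi_u$ for any admissible simple homotopy equivalence $u:X\to M$.**

The last lemma is the local Hopf trace formula, which goes back to O'Neill [O].

**Lemma 3.** *Let $Q$ be a finite subcomplex of a triangulated manifold $\Sigma$, and let $\rho:Q\to\Sigma$ be cellular. Suppose $\rho(\sigma)\cap\sigma=\emptyset$ for each simplex $\sigma\subset Q$ that meets the frontier of $Q$. Then the fixed point index of $\rho$ on $\operatorname{int}Q$ is*
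$$\sum_{\sigma\subset Q}(-1)^{\dim\sigma}\langle\rho_\#\sigma,\sigma\rangle.$$

*Proof.* Fix a small $s>0$. Precompose $\rho$ with the map that replaces barycentric coordinates $t_i$ by $\max(t_i-s,0)$ and renormalizes. This map is homotopic to the identity within each simplex, so neither side changes. Now $\rho$ sends a neighbourhood of each skeleton $Q^k$ into $\Sigma^k$.

Simplices meeting the frontier contribute to neither side. Let $\sigma$ be any other $k$-simplex. The fixed points in its interior $\sigma^\circ$ form a compact set, near which $\rho$ takes values in $\sigma^\circ$. By (D), their index can be computed from the induced self-map of the sphere $\sigma/\partial\sigma$. That map has Lefschetz number $1+(-1)^k\langle\rho_\#\sigma,\sigma\rangle$. It is constant near the base point, which therefore has index $1$. Subtract this $1$ and sum over $\sigma$. ∎

## 4. Cell complexes that follow the flow

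### Cutting

We use the rational approximation that [S1, §4.2] attributes to Pajitnov. Represent a basis of $H^1(M;\mathbb R)$ by closed forms vanishing near the zeros. Adding a small combination of them to $\omega$ gives a form $\omega'$ with rational periods and $\omega'(v)\ge\frac12\omega(v)$.

A primitive of a suitable large integer multiple of $\omega'$ is then a Morse function $\theta:\tilde M\to\mathbb R$, with the same critical points as $f$, such that:

- $\theta(gx)-\theta(x)\in\mathbb Z$ and $d\theta(v)\ge\omega(v)$;
- distinct critical values differ by more than $1$;
- all integers are regular values.

The second condition can be met by scaling because, once the periods are integral, the critical values lie in finitely many cosets of $\mathbb Z$. The third is met by adding a constant.

Put $\tilde N=\theta^{-1}(\mathbb Z)$ and $N=\tilde N/G$. Call the sets $\theta^{-1}[i-1,i]$ *slabs*. Along a trajectory within a slab, $f$ drops by at most $1$. Following the flow from the top of a slab to its bottom defines the return map $P$, a smooth equivariant map from an open subset of $\tilde N$ to $\tilde N$.

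For a zero $p$, let $D_p$ be the part of $D(p)$ in the slab of $p$. Each slab has at most one critical level, so the $D_p$ are disjoint compact discs with boundary in $\tilde N$.

Cutting $M$ along $N$ gives a compact cobordism $Y$ with top $N_+$ and bottom $N_-$. Let $K\subset Y$ be the union of $N_-$ and the images of the discs. By (B), the inclusion $K\subset Y$ is a simple homotopy equivalence. We also regard $K$ as a subset of $M$ containing $N$.

Triangulate $N$ smoothly, with the boundaries of the discs as subcomplexes. The simplices and the discs make $K$ a regular CW complex, and this remains true when $N$ is subdivided.

### The models

Let $\Psi_t:Y\to Y$, for $t\ge0$, be the flow stopped on reaching $N_-$. The compact sets $\Psi_t(Y)$ decrease to $K$. Let $\pi$ be a retraction of a neighbourhood of $K$ in $Y$ onto $K$.

For each large integer $T$ we construct a homotopy $h_T:N\times[0,1]\to Y$ from the inclusion of $N_+$ to a cellular map $r_T:N\to K$. It has three stages.

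1. Follow $\Psi$ for time $T$.
2. Move $\Psi_Tx$ to $\pi\Psi_Tx$, along tracks whose diameters tend uniformly to $0$ as $T\to\infty$.
3. Subdivide $N$ so that every simplex $\sigma$ and every image $\pi\Psi_T(\sigma)$ has diameter less than $1/T$, and use this subdivision in $K$ too. Apply cellular approximation simplex by simplex, keeping the image of $\sigma$ in the smallest subcomplex of $K$ containing $\pi\Psi_T(\sigma)$.

Define
$$X_T=\bigl(K\sqcup N\times[0,1]\bigr)\big/\bigl((x,0)\sim x,\ (x,1)\sim r_T(x)\bigr).$$
Its cells are the simplices $\sigma$ of $N$, the prisms $e_\sigma=\sigma\times[0,1]$ and the discs $e_p=D_p$. The inclusion of $K$ and the homotopy $h_T$ define a map $u_T^0:X_T\to M$.

This map is a simple homotopy equivalence. To see this, let $Z$ be the mapping cylinder of $r_T$. Both $K\subset Z$ and $K\subset Y$ are simple equivalences, so the map $Z\to Y$ given by $h_T$ is one too. It is the identity on $N_+\sqcup N_-$. Gluing $N_+$ to $N_-$ in source and target gives $u_T^0$, and (C) applies.

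By Lemma 2(b), choose an admissible $u_T$ homotopic to $u_T^0$ and within $1/T$ of it. Choose it so close that
$$[e_p:p]=1\quad\text{for every zero }p.\tag{3}$$
This is possible because $(D_p,\partial D_p)$ represents $p$ in the open pair $(U_k,U_{k-1})$ of Lemma 2, with $t=f(p)$, and nearby maps represent the same class.

From now on we work in the covers, lifting $h_T$ so that $h_T(x,0)=x$. Limits are taken along sequences $T\to\infty$, and we pass to subsequences freely.

**Lemma 4.** *If $x_T\to x$ in $\tilde N$ and $s_T\in[0,1]$, then a subsequence of $h_T(x_T,s_T)$ converges to some $y$ with $x\succeq y$.*

*Proof.* For points of stage 1 this is (A). Stage 2 follows because its tracks shrink.

The subcomplexes used in stage 3 lie near a point or near one disc, so they lift homeomorphically. Hence a point of stage 3 lies in a closed cell of $\tilde K$ containing $\pi\Psi_T(x_T')$, for some $x_T'\to x$. By the previous case we may assume $\pi\Psi_T(x'_T)\to z$ with $x\succeq z$.

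If these cells are simplices, they shrink to $z$ and we are done. Otherwise we may assume they are all one disc $D_p$ in the slab below $x$. Then $z\in D_p$, so the broken trajectory from $x$ to $z$ passes through $p$. Thus $x\succeq p\succeq y$ for every $y\in D_p$. ∎

If $Px$ is defined, the trajectory from $x$ to $Px$ meets none of the discs of its slab. So $Px$ is the only possible limit of $r_T(x_T)$, and these points eventually avoid the discs. Therefore:

**(R)** *On each compact subset of the domain of $P$, the maps $r_T$ take values in $\tilde N$ for large $T$ and converge uniformly to $P$.*

## 5. The torsion

Write $\varphi=\varphi_{u_T}$. Its mapping cone is
$$E_k=C_{k-1}(X_T)\oplus C_k(\omega,v),\qquad d(x,y)=(-\partial x,\ \varphi x+\partial y).$$

Call the simplices of $\tilde N$ and the zeros *nodes*, and orient the simplices equivariantly. Each node $a$ gives two generators of $E$: the node $a$ itself, in degree $|a|:=\dim e_a$, and the cell $e_a$, in degree $|a|+1$. Taking one node from each $G$-orbit gives a basis of $E$ made of such pairs.

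Define a degree-preserving endomorphism $B=B(T)$ of the $\Lambda$-span of the nodes by
$$d\,e_a\equiv a-Ba\quad\text{modulo the span of the cells }e_b.$$
Orient the prisms so that $\partial e_\sigma\equiv r_{T\#}\sigma-\sigma$ modulo prisms. Then
$$B\sigma=\operatorname{pr}(r_{T\#}\sigma)-\varphi(e_\sigma),\qquad Bp=\partial D_p+p-\varphi(e_p),\tag{4}$$
where $\operatorname{pr}$ discards the disc cells. Let $B_k$ be the matrix of $B$ in degree $k$.

Suppose $I-B$ is invertible. Then the elements $e_a$ and $de_a$ form another basis of $E$, so $E$ is contractible. In degree $k$ the change of basis is block triangular, with diagonal blocks $I$ and $I-B_k$. By the definition of torsion, $\varphi$ is then an equivalence with
$$\tau(\varphi)=\sum_k(-1)^k[I-B_k].\tag{5}$$

Write $a\to b$, and call this an *arrow*, if the node $b$ has nonzero coefficient in $Ba$. Let $\hat a\in\tilde M$ be the barycentre of $a$ if $a$ is a simplex, and $a$ itself if it is a zero.

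**Lemma 5.** *Let $a_T\to b_T$ be arrows of $B(T)$. Suppose that $\hat a_T$ converges to $x$ and that $f(\hat b_T)$ is bounded below. Then a subsequence of $\hat b_T$ converges to some $y$ with $x\succ y$.*

*Proof.* Any sequence of points of $u_T^0(e_{a_T})$ has a subsequence converging to some $z$ with $x\succeq z$. For prisms this is Lemma 4, and for discs it is clear. The same then holds for $u_T(e_{a_T})$.

Suppose the $b_T$ are simplices. By (4), $\hat b_T$ lies in $r_T(a_T)$ or in $\partial D_{a_T}$, and hence in $u_T^0(e_{a_T})$. So we obtain a limit $y$ with $x\succeq y$. It lies on the bottom of the slab, so $\theta(y)<\theta(x)$ and $y\neq x$.

Suppose the $b_T$ are zeros. By (3) and (4), $b_T\ne a_T$, and $u_T(e_{a_T})$ meets $A(b_T)$ in some point $z_T$. We may assume that $z_T$ converges to $z$ with $x\succeq z$. By (A), we may also assume that $b_T$ is a fixed zero $y$ with $z\succeq y$. Finally $x\ne y$, because either $x\in\tilde N$ or $x=a_T$ for large $T$. ∎

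It follows that there is $c>0$ such that, for all large $T$,
$$a\to b\ \Longrightarrow\ f(\hat b)\le f(\hat a)-c.\tag{6}$$
Otherwise there would be arrows with $T\to\infty$ and $f(\hat b_T)\ge f(\hat a_T)-o(1)$. After translating by $G$, we may assume that $\hat a_T$ converges. Lemma 5 then gives $x\succ y$ with $f(y)\ge f(x)$, which is impossible.

By (6), each $B_k$ is descending, with $\beta_i=f(\hat a_i)$. Lemma 1 and (5) show that $\varphi$, and hence $\varphi(v)$, **is a chain homotopy equivalence with torsion in $\overline W$.** For every large $T$, formula (5) computes $\tau(\varphi(v))$.

## 6. The closed orbits

Fix a conjugacy class $\gamma$ with $\xi(\gamma)<0$. For other classes both sides of the formula vanish.

A *$\gamma$-walk* is a sequence of arrows
$$a_0\to a_1\to\dots\to a_l=ga_0,\qquad g\in\gamma.$$
Its *weight* is the product of the corresponding integer coefficients of $B$. By (5) and Lemma 1, for every large $T$,
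$$\mathfrak L(\tau(\varphi(v)))(\gamma)=\sum_{\gamma\text{-walks mod }G}(-1)^{|a_0|-1}\,\frac{\text{weight}}{l}.\tag{7}$$
By (6), the lengths satisfy $l\le|\xi(\gamma)|/c$, independently of $T$.

**Step 1. No broken orbit of class $\gamma$ contains a zero.** Suppose $x\succeq p\succeq gx$, with $p$ a zero and $g\in\gamma$. Then $p\succeq gx\succeq gp$. But $p$ and $gp$ are distinct and have the same index, contradicting (2).

Put
$$\tilde F=\{x\in\tilde N:\ x\succeq gx\text{ for some }g\in\gamma\},\qquad F=\tilde F/G.$$
The integer $m=\theta(x)-\theta(gx)$ depends only on $\gamma$. By what we just showed, for $x\in\tilde N$ and $g\in\gamma$ the condition $x\succeq gx$ means that $m\geq1$ and $P^mx=gx$. So $F$ is the set of points where the closed orbits of class $\gamma$ meet $N$.

The set $F$ is finite. Indeed, let $x_i\succeq g_ix_i$ be points of $\tilde F$ converging to $x$. By (A) and proper discontinuity, along a subsequence $g_i=g$ is constant and $x\succeq gx$. By nondegeneracy $x$ is an isolated fixed point of $g^{-1}P^m$, so eventually $x_i=x$ along that subsequence.

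**Step 2. The walks localize.** Take any sequence of $\gamma$-walks with $T\to\infty$. After translating and passing to a subsequence, their length $l$ is constant and $\hat a_0$ converges. By (6), all the $f(\hat a_i)$ are bounded below. Applying Lemma 5 $l$ times, we obtain limits
$$x_0\succ x_1\succ\dots\succ x_l=gx_0,$$
where $g\in\gamma$ is eventually constant by proper discontinuity. By Step 1 no $x_i$ is a zero, so $x_0\in\tilde F$.

Consequently, given any neighbourhood of $F$ in $N$, for large $T$ **every $\gamma$-walk consists of simplices only and starts at a simplex lying over that neighbourhood.** An arrow between simplices lowers $\theta$ by $1$, so all these walks have length $m$. If $F$ is empty, there are no walks and no closed orbits, and we are done.

**Step 3. Each point of $F$ contributes its index.** Choose disjoint small closed balls in $N$ about the points of $F$. Lift one of them to a ball $V$ about $x\in\tilde F$, where $P^mx=gx$. Take the balls so small that:

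- $P^m$ is defined on $V$;
- $x$ is the only fixed point of $g^{-1}P^m$ in $V$;
- $P^m(V)$ meets no translate of $V$ other than $gV$.

Let $Q=Q_0$ be the union of the simplices contained in $V$, and let $Q_{i+1}$ be the smallest subcomplex containing $r_T(Q_i)$. By (R) and induction on $i\le m$, for large $T$ the complex $Q_i$ lies in $\tilde N$, within distance $o(1)$ of $P^i(V)$. Thus
$$\rho=g^{-1}r_T^m:Q\to\tilde N$$
is a cellular map, uniformly $o(1)$-close to $g^{-1}P^m$.

The $\gamma$-walks starting at a simplex $\sigma\subset Q$ therefore all end at $g\sigma$. By (4) and Step 2, their total weight is $\langle\rho_\#\sigma,\sigma\rangle$. Since $|\sigma|-1=\dim\sigma$, the contribution of $V$ to (7) is
$$\frac1m\sum_{\sigma\subset Q}(-1)^{\dim\sigma}\langle\rho_\#\sigma,\sigma\rangle.$$

The simplices meeting the frontier of $Q$ shrink and approach $\partial V$, where $g^{-1}P^m$ moves every point by at least a fixed distance. So for large $T$, Lemma 3 applies to $\rho$, and $\rho$ is homotopic to $g^{-1}P^m$ without fixed points on the frontier. By (D), the contribution of $V$ equals
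$$\frac1m\operatorname{sign}\det\bigl(I-d_x(g^{-1}P^m)\bigr)=\frac{\varepsilon(o)}{m},$$
where $o$ is the closed orbit of class $\gamma$ through the image of $x$.

**Step 4. Summing.** A closed orbit $o$ of class $\gamma$ crosses $N$ exactly $m$ times, so it passes through $m/\mu(o)$ distinct points of $N$. These sets of points partition $F$. Hence (7) gives
$$\mathfrak L(\tau(\varphi(v)))(\gamma)=\sum_o\frac{m}{\mu(o)}\cdot\frac{\varepsilon(o)}{m}=\eta(-v)(\gamma).$$
This proves the theorem. ∎
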